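# The Optimal Error of Differentially Private Quantiles

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the smallest rank error with which given quantiles of $n$ points in $\{1,\dots,b\}$ can be released under $(\varepsilon,\delta)$-differential privacy. Let $L=\log(\varepsilon/\delta)$, and let $\kappa\le\log^*b$ be the least $k\ge1$ with $\log^{(k)}b\le L$. For $m\le b$ quantiles, large $n$ and constant failure probability, the optimal worst-case error is
$$\Theta\left(\frac{\min\{\log b,\ \kappa L\}+\log^{3/2}m\,\sqrt{\min\{\log m,\ L\}}}{\varepsilon}\right)$$
for all $\varepsilon\le1$ and $0\le\delta\le\varepsilon/\max\{64,\kappa^2\}$. The full result is tight for every individual set of quantiles, every $n$ and every failure probability $\beta\le1/4$. Imola et al. (2025) obtained error $O((\log b+\log^2m)/\varepsilon)$ for well-separated quantiles. We need no separation. We also show that the optimal error under $\rho$-zero-concentrated privacy is $\Theta((\sqrt{\log b}+\log^{3/2}m)/\sqrt\rho)$.

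## 1 Introduction

Let $X$ consist of $n$ points in $[b]=\{1,\dots,b\}$, where $b\ge2$, and let $q_1,\dots,q_m\in[0,1]$. A quantile mechanism returns $z_1,\dots,z_m$. Its error is the largest distance between the rank of $z_i$ and the target rank $r_i=\lfloor q_in\rfloor$.

Imola, Boninsegna, Keller, Aamand, Roy Chowdhury and Pagh [16] achieve error $O((\log b+\log m\log(m/\beta))/\varepsilon)$ with failure probability about $\beta$. Under pure privacy they need the target ranks to be $\Omega(m\log m\log b/\varepsilon)$ apart. Under approximate privacy a smaller gap suffices, but the error bound stays the same.

This paper finds the optimal error. It depends on the following quantities, with logarithms in base 2.

- $L=\log(\varepsilon/\delta)$, with $L=\infty$ if $\delta=0$.
- $\kappa$ is the least $k\ge1$ for which the $k$-fold logarithm $\log^{(k)}b$ is at most $L$.
- $M\le m$ is the largest number of target ranks that are pairwise at least $1/\varepsilon$ apart, and $h=\log(2\min\{M,b\})$.
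- $R=\max_i\min\{r_i,n-r_i\}$. This error is achievable without looking at the data.

The contributions are as follows.

- **Pure and approximate privacy.** The optimal error has order $\min\{R,E\}$, where
$$E=\frac1\varepsilon\Big(\min\{\log b,\kappa L\}+h^{3/2}\sqrt{\min\{h,L\}}+\min\{\log(1/\beta),L\}\Big).\tag{1}$$
So the domain, the number of quantiles and the confidence contribute additively.
- **Concentrated privacy.** Define $M$ with $\sqrt\rho$ in place of $\varepsilon$. The optimal error under $\rho$-zCDP has order $\min\{R,E_\rho\}$, where
$$E_\rho=\frac{\sqrt{\log(b/\beta)}+h^{3/2}}{\sqrt\rho}.\tag{2}$$

Theorem 5.1 gives the upper bounds and Theorem 6.1 the lower bounds.

| Privacy | Error in [16] | Error here, with no gap assumption |
|---|---|---|
| $\varepsilon$-DP | $\log b+\log^2m$, with a gap | $\log b+\log^2m$ |
| $(\varepsilon,\delta)$-DP | $\log b+\log^2m$, with a gap; $\log b+\log m\log(m/\delta)$ without | $\min\{\log b,\kappa L\}+\log^{3/2}m\sqrt{\min\{\log m,L\}}$ |
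| $\rho$-zCDP | not treated | $\sqrt{\log b}+\log^{3/2}m$ |

*Table 1. Bounds for constant $\beta$, omitting the factor $1/\varepsilon$ or $1/\sqrt\rho$.*

### 1.1 Relation to Past Work

Kaplan, Schnapp and Stemmer [18] obtain error $O(\log^2m\,(\log b+\log m)/\varepsilon)$ for arbitrary quantiles under pure privacy. The error of their zCDP variant is also linear in $\log b$. The private partitions of Dwork, Naor, Reingold and Rothblum [11] give $O((\log b+\log^2n)/\varepsilon)$, which grows with $n$. For one quantile under zCDP, binary search with Gaussian noise gives error about $\sqrt{\log b\log\log b/\rho}$ [15]. Noisy binary search has been applied to locally private quantiles in [1].

Under approximate privacy, one quantile is essentially the interior point problem of Bun, Nissim, Stemmer and Vadhan [5]. They also introduced the reduction from many quantiles to interior points of noisy slices, which [16] refines. Building on the TreeLog algorithm [17], Cohen, Lyu, Nelson, Sarlós and Stemmer [8] find an interior point from $O(\log^*b\cdot\log^2(\log^*b/\beta\delta)/\varepsilon)$ points. Reaching (1) requires removing a factor $\log(1/\delta)$ from this bound. Section 5.2 of [16] infers from [8] a bound for many quantiles that is free of $m$. Theorem 6.1 shows that this inferred bound cannot hold for fixed $\varepsilon,\delta$ and arbitrarily large $n$ and $m=b$.

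Our lower bounds adapt known arguments. The term $\kappa L$ comes from the recursive construction of [5]; see also [20]. The term in $h$ comes from embedding continual counting into the given set of quantiles. Tight lower bounds for continual counting are due to Bairaktari, Dahl and Larsen [2] and, for all $\delta$, to Harrison and Leeman [14]. They are stated for expected error, so we prove the constant-probability version that we need, using the tree score of [14].

**Our Approach.** The gap assumption in [16] keeps noisy slices from colliding. We reweight the continual counting noise so that it is bounded, which costs only an additive $L/\varepsilon$. Quantiles that are too close can then be merged within the target error. Each slice is passed to an interior point algorithm that never fails. Pure and concentrated privacy do not allow bounded noise. For pure privacy we count twice on a private partition. For concentrated privacy we allow collisions and charge them to the tail of the noise.

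**Limitations.** We assume $\varepsilon\le1$ and $\delta\le\varepsilon/64$. The first term of (1) is proved necessary only when $\delta\le\varepsilon/\kappa^2$ or $\delta\le1/n^2$. The other two terms need no such condition. Constants are not optimized, and we make no empirical claims.

## 2 Background

A dataset is a tuple of points of $[b]$, and repetitions are allowed. Put $F(z)=\#\{x\in X:x\le z\}$ and
$$\mathrm{err}(r,z)=\max\{0,\ r-F(z),\ F(z-1)-r\}.$$
A mechanism is *$(\alpha,\beta)$-accurate* if, for every $X\in[b]^n$, we have $\max_i\mathrm{err}(r_i,z_i)\le\alpha$ with probability at least $1-\beta$.

In [16], the data are reals in $[0,\psi]$ at mutual distance at least 1. Rounding down transfers our upper bounds to that model, with $b=\lfloor\psi\rfloor+1$ and one extra unit of error. Replacing the $i$th entry $x_i$ by $n(x_i-1)+i$ transfers our lower bounds, with $b=\lfloor\psi/n\rfloor$.

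**Differential Privacy.** Write $P\approx_{\varepsilon,\delta}P'$ if $P(S)\le e^\varepsilon P'(S)+\delta$ for all events $S$, and likewise with $P,P'$ exchanged. A mechanism is $(\varepsilon,\delta)$-DP if this holds for its output laws on any two datasets that differ in one entry. It is $\rho$-zCDP if, for all $a>1$, the Rényi divergence of order $a$ between these laws is at most $a\rho$.

We use post-processing, composition and preservation of $\approx$ under mixtures [12]. For datasets differing in $t$ entries, group privacy gives
$$P(S)\le e^{\varepsilon t}\big(P'(S)+2^{-L}\big),\tag{3}$$
and turns $\rho$ into $t^2\rho$ [6].

For upper bounds it suffices to prove $(O(\varepsilon),O(\delta))$-DP or $O(\rho)$-zCDP. Dividing the parameters by a common constant preserves $L$ and $\kappa$ and does not increase $M$. It also suffices to compare $X$ with $X$ plus one point, keeping the target ranks fixed, because a substitution is an insertion followed by a deletion.

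A variable $Y$ is *$s$-subgaussian* if $\mathbb E\exp(Y^2/s^2)\le2$. The least such $s$ is a norm. For vectors, $\|\cdot\|$ is the maximum norm, and $\mathbf 1_{\ge j}$ is the indicator vector of the coordinates $i\ge j$.

## 3 Proposed Algorithms

### 3.1 Technical Overview

We use three tools. The first is noise that hides a shift of any suffix. Its typical size is that of the binary tree mechanism [7, 10], but its tail beyond that size is as light as for a single counter.

**Lemma 3.1.** Let $T\ge1$ and $H=\lceil\log T\rceil+1$. In each case below there is a random $N\in\mathbb R^T$ with the stated properties, for all $j\in[T]$ and $s\ge0$.

(a) For $\delta>0$: $N\approx_{2\varepsilon,13\delta}N+\mathbf 1_{\ge j}$, and always $\|N\|\le W$, for an integer $W=O\big((H^{3/2}\sqrt{\min\{H,L\}}+L)/\varepsilon\big)$.

(b) $N\approx_{2\varepsilon,0}N+\mathbf 1_{\ge j}$, and $\Pr[\|N\|>W+s]\le2e^{-\varepsilon s}$, where $W=O(H^2/\varepsilon)$.

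(c) For $\rho\le1$: $N$ has a positive density $p$, the variables $\ln\frac{p(N)}{p(N\pm\mathbf 1_{\ge j})}$ are $O(\sqrt\rho)$-subgaussian, and $\Pr[\|N\|>W+s]\le2e^{-\rho s^2}$, where $W=O(H^{3/2}/\sqrt\rho)$.

An *interior point* of a dataset $D$ is any $z$ with $\min D\le z\le\max D$.

**Lemma 3.2.** For $0<\delta\le\varepsilon/64$ there is an $(O(\varepsilon),O(\delta))$-DP algorithm that always returns an interior point of $\ell$ given points of $[b]$, where $1/\varepsilon\le\ell=O(\kappa L/\varepsilon)$.

These lemmas are proved in Appendices A and B. The third tool is a special case of the noisy binary search theorem of Gretta and Price.

**Lemma 3.3 ([13]).** Suppose coins $0,\dots,b$ have unknown heads probabilities $p_0\le\dots\le p_b$, with $p_0<1/2<p_b$. An adaptive algorithm with $O(\log(b/\beta))$ flips finds, with probability at least $1-\beta$, a point $z\in[b]$ with $p_{z-1}\le5/8$ and $p_z\ge3/8$.

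### 3.2 Implementation Details

**Thinning at spacing $G$.** Keep the smallest target rank, and then each rank that is at least $G$ above the last one kept. A discarded rank receives the answer of the preceding kept rank, which adds at most $G$ to its error. In all our uses, at most $M$ ranks are kept. We rename them $r_1<r_2<\cdots$.

**Counting on a set $Z\ni b$.** Release $(F(z))_{z\in Z}+N$, with $N$ from Lemma 3.1. This is private, because inserting a point adds some $\mathbf 1_{\ge j}$. Given a bound $A$ on the noise, answer rank $r$ by the first $z\in Z$ whose estimate is at least $r-A$, or by $b$ if there is none. If $\|N\|\le A$, then
$$F(z)\ge r-2A,\qquad z\le z^*\ \text{ for every }z^*\in Z\text{ with }F(z^*)\ge r.\tag{4}$$
For $Z=[b]$, the error is therefore at most $2A$.

**Algorithm 1 (approximate privacy).**

1. Draw $N\in\mathbb R^M$ from Lemma 3.1(a). Thin at spacing $G=2W+\ell$.
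2. Sort $X$ and extend it by infinitely many copies of $b$. Let $S_i$ be the $\ell$ consecutive entries starting at position $r_i+W+\lceil N_i\rceil+1$.
3. Answer $r_i$ by an interior point of $S_i$, using Lemma 3.2.

**Algorithm 2 (pure privacy).** Let $\gamma=(4/\varepsilon)\ln(6b/\beta)$. Step 1 is the partition of [11].

1. Draw a threshold $3\gamma+\mathrm{Lap}(2/\varepsilon)$, set $z^-=0$, and scan $z=1,\dots,b-1$. Whenever $F(z)-F(z^-)+\mathrm{Lap}(4/\varepsilon)$ reaches the threshold, add $z$ to $Z$, set $z^-=z$ and redraw the threshold. Finally add $b$ to $Z$.
2. Count on $Z$ using Lemma 3.1(b). Call the estimates $\hat F$, and let $A_1$ be the noise bound that holds with probability $1-\beta/3$.
3. Thin at spacing $1/\varepsilon$. For each kept rank $r$, mark every $z\in Z$ with $|\hat F(z)-r|\le A_1$, and the first $z\in Z$ with $\hat F(z)>r+A_1$ if there is one. Also mark $b$.
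4. Count on the marked points with fresh noise. Answer the kept ranks using the noise bound $A_2$ that holds with probability $1-\beta/3$.

**Algorithm 3 (concentrated privacy).** Let $f$ be the number of flips in Lemma 3.3 at failure probability $\beta/(2M)$, and put $w=\sqrt{f/\rho}$. Let $\varphi(u)$ be $\frac12+\frac u{4w}$ clipped to $[\frac14,\frac34]$.

1. Draw $N\in\mathbb R^M$ from Lemma 3.1(c). Thin at spacing $G=W+w$.
2. Answer $r_i$ by noisy binary search on the coins $p_0=\frac14$, $p_b=\frac34$ and $p_z=\varphi(F(z)-r_i-N_i)$ for $0<z<b$.

## 4 Privacy Analysis

**Technical Challenge.** Inserting one point shifts every later rank, and so changes many subproblems.

**Key Idea.** We shift the noise by a suffix vector that depends only on the two datasets. For bounded noise, this leaves one changed subproblem. For unbounded noise, each further changed subproblem requires the noise to grow by another constant multiple of $G$.

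**Theorem 4.1.** Algorithms 1, 2 and 3 are respectively $(O(\varepsilon),O(\delta))$-DP, $O(\varepsilon)$-DP and $O(\rho)$-zCDP.

*Proof.* Let $X'$ be $X$ plus a point $x$.

*Algorithm 1.* The slice $S_i$ always lies within the positions $(r_i,r_i+G]$, and these windows are disjoint. Let $x$ be inserted at position $a$, and let $j$ be the first index with $r_j+1\ge a$. If there is none, let $j$ be one more than the last index and make no shift.

Compare $X$ under noise $N$ with $X'$ under noise $N+\mathbf 1_{\ge j}$. The slices with $i\ge j$ coincide because of the shift. Those with $i\le j-2$ coincide because they end before position $a$. Slice $j-1$ changes by at most one substitution. Lemma 3.2 pays for this slice, and Lemma 3.1(a) pays for the shift.

*Algorithm 2.* The probability of a given set $Z$ is a product over its cells $(z^-,z]$. Each factor is the probability of an outcome of AboveThreshold, which is $\varepsilon$-DP [12, Theorem 3.23], and depends only on the data in that cell. The point $x$ changes one factor. The remaining steps access the data through two counting releases.

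*Algorithm 3.* We first note a criterion. Suppose $P,P'$ are mutually absolutely continuous and the loss $Y=\ln(dP/dP')$ is $O(\sqrt\rho)$-subgaussian under $P$. Since $\mathbb Ee^{-Y}=1$,
$$\mathbb EY=\mathbb E[e^{-Y}-1+Y]\le\mathbb E[Y^2e^{|Y|}]=O(\rho).$$
Also $\ln\mathbb Ee^{\lambda(Y-\mathbb EY)}=O(\lambda^2\rho)$. So the Rényi divergence of order $1+\lambda$ is $O((1+\lambda)\rho)$ for every $\lambda>0$.

Put $a=F(x)$, and let $j$ be the first index with $r_j>a$, again making no shift if there is none. Compare $X$ under $N$ with $X'$ under $N+\mathbf 1_{\ge j}$.

- For $i<j$, the argument of $\varphi$ changes only when $z\ge x$. It then rises by 1 from a value at least $a-r_i-N_i$.
- For $i\ge j$, it changes only when $z<x$. It then falls by 1 from a value at most $a-r_i-N_i$.

Hence search $i$ is unchanged if $|r_i-a|\ge\|N\|+w$. With $U=(\|N\|-W)_+$, at most $3+2U/G$ searches change.

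In a changed search, each flip has loss at most $1/w$ in absolute value, with conditional mean $O(1/w^2)$. Given $N$, the loss of the search is $O(\sqrt\rho)$-subgaussian by Azuma's inequality. It is also at most $f/w=\rho w$ in absolute value. Apply the first bound to three of the changed searches and the second to the rest. The rest contribute at most $(2U/G)\rho w\le2\rho U$.

By Lemma 3.1(c), both $\rho U$ and the loss from shifting $N$ are $O(\sqrt\rho)$-subgaussian. So the criterion applies to the joint law of the noise and the flips. The reverse comparison is the same, since the shift changes $U$ by at most 1. The answers are a post-processing of the flips. ∎

## 5 Utility Analysis

**Theorem 5.1.** Let $0<\varepsilon\le1$, $0\le\delta\le\varepsilon/64$, $0<\rho\le1/16$ and $0<\beta\le1/4$. For every $n$, every $b\ge2$ and every set of quantiles, there are

(a) an $(\varepsilon,\delta)$-DP mechanism that is $(O(\min\{R,E\}),\beta)$-accurate, and

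(b) a $\rho$-zCDP mechanism that is $(O(\min\{R,E_\rho\}),\beta)$-accurate.

Answering 1 when $r_i\le n/2$ and $b$ otherwise has error at most $R$. It remains to achieve $O(E)$ and $O(E_\rho)$.

### 5.1 Pure Privacy and Very Small $\delta$

Suppose $L>\log(b/\beta)$. Then $E=\Theta((\log(b/\beta)+h^2)/\varepsilon)$, and we use Algorithm 2.

With probability at least $1-\beta$, both counting bounds hold and all of the at most $2b$ Laplace variables in Step 1 have magnitude at most $\gamma$. Every cell $(z^-,z]$ then satisfies
$$F(z-1)-F(z^-)\le5\gamma,\qquad F(z)-F(z^-)\ge\gamma\ge1/\varepsilon\ \text{ unless }z=b.$$

A point with $|\hat F(z)-r|\le A_1$ has $|F(z)-r|\le2A_1$. So each kept rank marks at most $4\varepsilon A_1+3$ points. Since $\varepsilon A_1=O(\log^2(b/\beta))$, the logarithm of the number of marked points is at most $h+O(\log\log(b/\beta))$. It follows that $A_2=O(E)$.

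For a kept rank $r$, let $z^*$ be the first point of $Z$ with $F(z^*)\ge r$. Then $\hat F(z^*)\ge r-A_1$, and all earlier points have $\hat F\le r+A_1$. So $z^*$ is marked. Moreover $F(z^*-1)\le r+5\gamma$. By (4), the error including thinning is at most $2A_2+5\gamma+1/\varepsilon=O(E)$.

### 5.2 Approximate Privacy

Suppose $L\le\log(b/\beta)$. If $M\le b$, use Algorithm 1. Its answer for $r_i$ lies between two entries with positions in $(r_i,r_i+G]$. So the error including thinning is always at most $2G$. If $M>b$, count on $[b]$ using Lemma 3.1(a). In both cases the error is
$$O\big((\kappa L+h^{3/2}\sqrt{\min\{h,L\}})/\varepsilon\big)\quad\text{with probability }1.$$

This is $O(E)$. If $\kappa\ge2$, then $\log b>2^{\kappa-2}L\ge\kappa L/2$. If $\kappa=1$, then $\log b\le L\le\log b+\min\{\log(1/\beta),L\}$.

### 5.3 Concentrated Privacy

If $M>b$, count on $[b]$ using Lemma 3.1(c). Otherwise use Algorithm 3, where now $f=O(\log(b/\beta))$. A successful search returns $z$ with $F(z-1)\le r_i+N_i+w$ unless $z=1$, and $F(z)\ge r_i+N_i-w$ unless $z=b$. In the exceptional cases the corresponding term of $\mathrm{err}$ is nonpositive. So with probability $1-\beta$ the error is at most $G+w+\|N\|=O(E_\rho)$. This proves Theorem 5.1. ∎

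## 6 Lower Bounds

**Theorem 6.1.** There is an absolute constant $c>0$ such that the following holds for the parameters of Theorem 5.1 and every set of quantiles.

(a) Suppose $\delta\le\varepsilon/\kappa^2$ or $\delta\le1/n^2$. Every $(\alpha,\beta)$-accurate $(\varepsilon,\delta)$-DP mechanism has $\alpha+1\ge c\min\{R,E\}$.

(b) Every $(\alpha,\beta)$-accurate $\rho$-zCDP mechanism has $\alpha+1\ge c\min\{R,E_\rho\}$.

The proof uses two lemmas, proved in Appendix C. Write $s(y)$ for the vector of prefix sums of $y$.

**Lemma 6.2.** If $\kappa\ge3$, an $(\varepsilon,\delta)$-DP algorithm that finds an interior point in $[b]$ with probability $3/4$ needs $\Omega(\min\{\kappa,2^{L/2}\}L/\varepsilon)$ points.

**Lemma 6.3.** Let $H\ge2^{14}$, $T=4^H$ and $L\ge6$. Suppose a mechanism estimates $s(y)$ within $A$ in maximum norm, with probability $3/4$, for every $y\in\{0,\dots,T\}^T$. Suppose also that its output laws satisfy $P_{y'}(S)\le e^{2\theta}(P_y(S)+2^{-L})$ whenever $y'$ results from adding $\theta$ to one coordinate of $y$. Then $A=\Omega(H^{3/2}\sqrt{\min\{H,L\}})$.

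*Proof of Theorem 6.1.* Put $a=\lfloor\alpha\rfloor+1$. We may assume $a\le R$, so some target rank has $a\le r\le n-a$. Given $2a$ points, add $r-a$ copies of 1 and $n-r-a$ copies of $b$. An answer for $r$ with error below $a$ is an interior point of the given points. So we can privately find an interior point of $2a$ points with probability $1-\beta$.

*Packing.* On $2a$ copies of 1, some $z\ne1$ is returned with probability at most $\beta/(b-1)$. On $2a$ copies of $z$, it is returned with probability at least $3/4$. By (3), $e^{2a\varepsilon}\ge\frac3{16}\min\{b/\beta,2^L\}$. The minimum is at least 8, so
$$\varepsilon a=\Omega(\min\{\log(b/\beta),L\}).\tag{5}$$
This gives the third term of (1). It also gives the first term when $\kappa\le2$.

*The domain.* Let $\kappa\ge3$. If $\delta\le\varepsilon/\kappa^2$, Lemma 6.2 gives $a=\Omega(\kappa L/\varepsilon)$. Otherwise $\delta\le1/n^2$, and the lemma gives $a=\Omega(1/\sqrt{\varepsilon\delta})=\Omega(n)$, which already proves (a).

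*The number of quantiles.* Put $H=\lfloor(h-1)/8\rfloor$. If $H<2^{14}$, the second term of (1) follows from (5). Otherwise let $T=4^H$, $P=T^2$ and $u=\lceil1/\varepsilon\rceil$. Then $T^4\le\min\{M,b\}$.

Take every $P$th rank of a largest $1/\varepsilon$-separated set. This gives target ranks $r_1<\dots<r_T$ such that consecutive terms of $r_0=0,r_1,\dots,r_T,n$ differ by at least $uP$.

Label the first $T(P+1)<b$ domain points by pairs $(i,p)$ with $i\in[T]$ and $0\le p\le P$, in lexicographic order. Form a dataset with

- $r_i-r_{i-1}-uP$ points at $(i,0)$,
- $u$ points at each $(i,p)$ with $p\ge1$,
- $n-r_T$ points at $b$.

Encode $y\in\{0,\dots,T\}^T$ by moving $uy_i$ points from $b$ to $(i,0)$, for each $i$. Then
$$F(i,p)=r_i+u\,(s(y)_i-P+p).$$
Clamp the answer for $r_i$ to the $i$th block, obtaining $(i,\hat p)$. If the answer has error at most $\alpha$, then $P-\hat p$ is within $\alpha/u+1$ of $s(y)_i$.

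Adding $\theta$ to $y_i$ moves $u\theta$ points, and $\varepsilon u\le2$. So (3) and Lemma 6.3 give $\varepsilon\alpha+1=\Omega(h^{3/2}\sqrt{\min\{h,L\}})$. By (5), the left side is $O(\varepsilon a)$. This proves (a).

*Concentrated privacy.* Use the same packing, with group privacy at Rényi order 2. Cauchy–Schwarz gives $(3/4)^2\le e^{8a^2\rho}\beta/(b-1)$, so $a=\Omega(\sqrt{\log(b/\beta)/\rho})$.

Next put $\varepsilon=4\sqrt\rho$ and $\lambda=1/\sqrt\rho$. The privacy loss $Y$ satisfies
$$\mathbb E(Y-\varepsilon)_+\le\lambda^{-1}\mathbb Ee^{\lambda(Y-\varepsilon)-1}\le\sqrt\rho\,e^{\lambda(\lambda+1)\rho-5}\le\varepsilon/64.$$
So the mechanism is $(\varepsilon,\varepsilon/64)$-DP. The bound for the number of quantiles used no further condition on $\delta$, and it gives $a=\Omega(h^{3/2}/\sqrt\rho)$. ∎

## 7 Conclusion

Up to constants, the error of private quantiles is the cost of one quantile plus the cost of continual counting on the distinguishable target ranks. This holds under pure, approximate and concentrated privacy, with no gap assumption. The exact dependence on the domain remains open when $\delta$ exceeds both $\varepsilon/\kappa^2$ and $1/n^2$.

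## References

1. A. Aamand, F. Boninsegna, A. Gentle, J. Imola, R. Pagh. Lightweight protocols for distributed private quantile estimation. ICML 2025.
2. K. Bairaktari, M. E. Dahl, K. G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876.
3. B. Balle, G. Barthe, M. Gaboardi. Privacy amplification by subsampling: tight analyses via couplings and divergences. NeurIPS 2018.
4. A. Beimel, K. Nissim, U. Stemmer. Private learning and sanitization: pure vs. approximate differential privacy. RANDOM 2013.
5. M. Bun, K. Nissim, U. Stemmer, S. Vadhan. Differentially private release and learning of threshold functions. FOCS 2015.
6. M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016.
7. T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. ACM TISSEC, 2011.
8. E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Õptimal differentially private learning of thresholds and quasi-concave optimization. STOC 2023.
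9. D. Desfontaines, J. Voss, B. Gipson, C. Mandayam. Differentially private partition selection. PoPETs 2022.
10. C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
11. C. Dwork, M. Naor, O. Reingold, G. Rothblum. Pure differential privacy for rectangle queries via private partitions. ASIACRYPT 2015.
12. C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy*. 2014.
13. L. Gretta, E. Price. Sharp noisy binary search with monotonic probabilities. ICALP 2024.
14. C. Harrison, E. Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650.
15. Z. Huang, Y. Liang, K. Yi. Instance-optimal mean estimation under differential privacy. NeurIPS 2021.
16. J. Imola, F. Boninsegna, H. Keller, A. Aamand, A. Roy Chowdhury, R. Pagh. Differentially private quantiles with smaller error. arXiv:2505.13662.
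17. H. Kaplan, K. Ligett, Y. Mansour, M. Naor, U. Stemmer. Privately learning thresholds: closing the exponential gap. COLT 2020.
18. H. Kaplan, S. Schnapp, U. Stemmer. Differentially private approximate quantiles. ICML 2022.
19. T. Steinke, J. Ullman. Between pure and approximate differential privacy. arXiv:1501.06095.
20. S. Vadhan. The complexity of differential privacy. In *Tutorials on the Foundations of Cryptography*, 2017.

## A Proof of Lemma 3.1

**Tree noise.** Attach independent noise to each dyadic subinterval of $[2^{H-1}]$. Let $V_i$ be the sum over the dyadic decomposition of $[1,i]$, which has at most $H$ terms. Adding 1 at the $H$ intervals containing $j$ adds $\mathbf 1_{\ge j}$ to $V$.

With Laplace noise of scale $H/\varepsilon$, we get $V\approx_{\varepsilon,0}V+\mathbf 1_{\ge j}$. The moment generating function of one term at $\varepsilon/(2H)$ equals $4/3$. Hence
$$\Pr[\|V\|>8H^2/\varepsilon]\le2T(4/3)^He^{-4H}\le1/2.$$

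With Gaussian noise of variance $\sigma^2$, we get $\Pr[\|V\|>2H\sigma]\le2Te^{-2H}\le1/2$. The vector $V$ is a nondegenerate Gaussian. The loss $Y$ for a shift by $\pm\mathbf 1_{\ge j}$ is normal with mean $\mu^2/2$ and variance $\mu^2$, where $\mu\le\sqrt H/\sigma$. For $\sigma=4\sqrt{HL}/\varepsilon$,
$$\mathbb E(Y-\varepsilon)_+\le\mu e^{-\varepsilon^2/(8\mu^2)}\le\varepsilon e^{-2L}\le\delta,$$
so $V\approx_{\varepsilon,\delta}V+\mathbf 1_{\ge j}$.

**Reweighting.** Suppose $\Pr[\|V\|\le W_0]\ge1/2$, and let $\omega:\mathbb R^T\to[0,1]$ equal 1 on this ball. Give $N$ the density of $V$ multiplied by $\omega/\mathbb E\omega(V)$. This multiplier is at most $2\omega$. The weights in (a) and (b) adapt the selection rule of [9] and the maximum-norm noise of [19].

(a) The better of the two tree noises has $W_0=8H^{3/2}\sqrt{\min\{H,L\}}/\varepsilon$. Set $W=\lceil W_0+L/\varepsilon\rceil$ and
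$$\omega(x)=\min\big\{1,\ 2^{-L}\big(e^{\varepsilon(W-\|x\|)_+}-1\big)\big\}.$$
This equals 1 for $\|x\|\le W_0$ and vanishes for $\|x\|\ge W$. If $\|x-x'\|\le1$, then $\omega(x)\le e^\varepsilon\omega(x')+2\delta$. So for $v=\pm\mathbf 1_{\ge j}$ and any event $S$,
$$\mathbb E[(1_S\omega)(V)]\le e^\varepsilon\mathbb E[(1_S\omega)(V+v)]+\delta\le e^{2\varepsilon}\mathbb E[1_S(V+v)\,\omega(V)]+(2e+1)\delta.$$
Dividing by $\math(E)\omega(V)\ge1/2$ proves (a).

(b) Use Laplace noise, $W=8H^2/\varepsilon$ and $\omega(x)=e^{-\varepsilon(\|x\|-W)_+}$. The same calculation holds without additive terms. The tail bound follows from the multiplier.

(c) Use $\sigma^2=H/\rho$, $W=2H\sigma$ and $\omega(x)=e^{-\rho(\|x\|-W)_+^2}$. The multiplier gives the tail bound, so $U=(\|N\|-W)_+$ is $O(1/\sqrt\rho)$-subgaussian. The loss differs from the Gaussian loss by at most $\rho(2U+1)$. The Gaussian loss remains $O(\sqrt\rho)$-subgaussian under the law of $N$, because probabilities at most double. ∎

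## B Proof of Lemma 3.2

If $\kappa>2^L$, return a uniformly random one of $\lceil1/\delta\rceil=O(\kappa/\varepsilon)$ points. From now on assume $\kappa\le2^L$, and put
$$g=12\lceil L\rceil,\qquad t=2g+1,\qquad n_0=3t\kappa,\qquad k=\kappa-1.$$
We give an $(O(1),O(2^{-L}))$-DP algorithm for $n_0$ points that is always correct.

Sampling a fraction $p$ without replacement turns $(\varepsilon_0,\delta_0)$-DP into $(\ln(1+p(e^{\varepsilon_0}-1)),p\delta_0)$-DP [3]. Sampling $n_0$ out of $\ell=\lceil n_0/\varepsilon\rceil$ points then proves the lemma.

The embedding below is that of TreeLog [17], in the heavy-path form of [8]. The main change is that each slice has a fixed size and is followed by a random buffer that is discarded. Two neighboring runs can then be synchronized in one attempt.

### B.1 The algorithm

Let $d_j=\lceil\log^{(j+1)}b\rceil$. Level $j$ has domain $\{0,\dots,2^{d_j}-1\}$, viewed as the leaves of a binary tree. We identify a node with its interval of leaves. Note that $d_j\le2^{d_{j+1}}$ for $j<k$, and $d_k\le L+1$.

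Let $N_j,U_j$ be independent variables on $\{0,\dots,2g\}$, with the probability of $i$ proportional to $2^{\min\{i,2g-i\}}$. Shifting one of them by 1 costs $(\ln2,2^{-g})$ in privacy.

**Embedding.** Let $D_0$ be the input, shifted down by one. For $j=0,\dots,k-1$:

1. Let $A_j$ be the $t$ smallest points of $D_j$. Let $B_j$ be $D_j$ without its $t+N_j$ smallest points.
2. Let $\pi_j$ be the root-to-leaf path that always enters the child containing more points of $B_j$, breaking ties to the left.
3. Map each point of $B_j$ to the depth of the last *internal* node of $\pi_j$ containing it. Delete the $2g$ largest images to obtain $D_{j+1}$.

Each level removes at most $3t$ points, even when $N_j$ is raised by one. So $|D_k|\ge3t$.

**Selection.** For $j<k$ and an internal node, let $z$ be the largest leaf of its left child. Define $q_j(z)$ as the smaller of the two children's counts in $B_j$. The last leaf gets score zero. Put $\Gamma_j=\max_zq_j(z)$. At the last level, let $q_k(z)$ be the smaller of the numbers of points of $D_k$ that are $\le z$ and $\ge z$. With an empty maximum read as zero, define
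$$q(j,z)=\Big(\min\big\{q_j(z),\ g-\max_{i<j}\Gamma_i\big\}\Big)_+.$$
Select $(j,z)$ with probability proportional to $2^{q(j,z)}-1$. This is a form of the choosing mechanism [4].

Some score is at least $g/2$. To see this, take the first level with $\Gamma_j\ge g/2$, or a median of $D_k$ if there is no such level.

**Lifting.** For $i=j-1,\dots,0$, let $v$ be the node of $\pi_i$ at depth $\min\{z+1,d_i\}$. Let $c$ count the points of $A_i$ that are at most $\min v$. Replace $z$ by $\min v$ if $c+U_i\ge t$, and by $\max v$ otherwise. Return $z+1$.

### B.2 Correctness

A positive score makes $z$ interior to $D_j$. Suppose inductively that $z$ is interior to $D_{i+1}$. The node $v$ contains a point of $B_i$.

If we choose $\min v$, then $c\ge1$, so $\min v$ is interior to $D_i$.

If we choose $\max v$, then $c<t$, so $\min v<\min B_i$. Thus $v$ is not a leaf. Some point of $B_i$ has image at most $z$ and therefore lies outside $v$. It must lie to the right of $v$, so $\max v$ is interior to $D_i$.

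### B.3 Privacy

**Claim.** Suppose $B_j'$ is $B_j$ plus one point and $\Gamma_j<g$. Then $D'_{j+1}$ is $D_{j+1}$ plus one point, and $\pi_j,\pi_j'$ agree down to depth $1+\max D'_{j+1}$.

*Proof.* This is clear if the paths coincide. Otherwise they separate at a node $u$. The counts of its children in $B_j$ differ by at most one, so $u$ contains at most $2\Gamma_j+2\le2g$ points of $B_j'$.

Points outside $u$ have the same images in both runs, and these are smaller than the depth of $u$. Points inside $u$ have images at least that depth, so they are all deleted. What remains are two initial segments of the same sorted list, with lengths differing by one. ∎

Compare inputs of sizes $n_0$ and $n_0+1$ that differ by an insertion. Reveal $N_0,N_1,\dots$ in order, using the same values in both runs. As long as $D_j'$ is $D_j$ plus one point, proceed as follows.

1. If $j=k$, stop.
2. If $A_j\ne A_j'$, stop *without revealing $N_j$*.
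3. Otherwise reveal $N_j$. Now $B_j'$ is $B_j$ plus one point. If $\Gamma_j\ge g$, stop. If not, the Claim lets us continue.

Condition on the revealed values. In the second case, the extra point is among the $t$ smallest of $D_j'$. Use $N_j+1$ in the primed run. Since $N_j$ has not been revealed, this costs $(\ln2,2^{-g})$. It makes $B_j'=B_j$, so all later levels coincide. In the third case, all later scores are zero in both runs. In every case, now condition on the remaining $N_i$ as well.

All scores differ by at most 1 between the runs. In each run, the number of positive scores is at most
$$K=\kappa(n_0+1)+2^{L+1}\le2^{4L},$$
while the total selection weight is at least $2^{g/2}-1\ge2^{5L}$. Each weight is at most twice its counterpart plus 1. Hence the totals differ by a factor of at most 3, and the selection costs $(\ln6,2^{-L})$.

During lifting, $z$ is always interior to the current dataset. At every level used, either the two paths coincide or the Claim applies. So both runs may use the primed paths without changing their outputs. The slices $A_i$ that are used also coincide, except for one substitution in one slice in the second case. This changes one count $c$ by at most 1, at a cost of $(\ln2,2^{-g})$.

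The three costs together give $(O(1),O(2^{-L}))$-DP. ∎

## C Omitted Proofs From Section 6

### C.1 Proof of Lemma 6.2

We use the construction of [5], adding $t$ copies of a point at each level. Put $\Lambda=2^L$, $B=\lceil\Lambda\rceil$, and
$$k=\Big\lfloor\frac{\min\{\kappa,\sqrt\Lambda\}-1}2\Big\rfloor\ge1,\qquad t=\Big\lfloor\frac{\ln(\Lambda/(4k))}\varepsilon\Big\rfloor=\Omega(L/\varepsilon).$$
Then $\eta:=2e^{\varepsilon t}/\Lambda\le1/(2k)$.

Let $b_1=B$ and $b_{j+1}=B^{b_j+1}$. We have $b_1\le2^{2^L}$ and $b_{j+1}\le2^{2^{b_j}}$. Since $2k\le\kappa-1$, it follows that $b_k\le b$.

We construct a distribution on $[b_j]^{jt}$ on which every $(\varepsilon,\delta)$-DP algorithm succeeds with probability at most $j\eta$. Taking $j=k$ shows that $kt$ or fewer points do not suffice.

For $j=1$, take $t$ copies of a uniform point and apply (3).

For the inductive step, identify $[b_{j+1}]$ with the strings of length $b_j+1$ over $B$ symbols, in lexicographic order. Draw $X$ from the previous distribution and a uniform string $y$. For each entry $x_i$, include the first $x_i$ symbols of $y$, padded with zeros. Also include $t$ copies of $y$.

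Given an algorithm for this dataset, let $z$ be the length of the common prefix of its output and $y$. Then $z$, clamped to $[b_j]$, is an $(\varepsilon,\delta)$-DP function of $X$. If the algorithm succeeds, then $z\ge\min X$.

The event $z>\max X$ requires guessing symbol $\max X+1$ of $y$. Replacing the $t$ copies of $y$ by a fixed string makes the input independent of that symbol. By (3), the event has probability at most $\eta$. So the success probability is at most $j\eta+\eta$. ∎

### C.2 Proof of Lemma 6.3

We use the midrange score of [14]. Put
$$\theta=\lfloor\min\{H/2^{14},L/6\}\rfloor\ge1,\qquad\lambda=\sqrt{\theta H}/128\ge\theta.$$
It suffices to show that $A>\lambda H/1280$, so suppose otherwise.

View $[T]$ as the leaves of a 4-ary tree. For $w\in\mathbb R^T$ and a node $v$, let $\mathrm{mid}_v$ and $\mathrm{rad}_v$ be the midpoint and half-length of the range of $w$ on $v$. Let $\Delta_v$ be the midpoint at the third child of $v$ minus the midpoint at the first child.

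Define $S(w,i)$ as a sum over the $H$ proper ancestors $v$ of leaf $i$. Clip $\Delta_v$ to $[-2\lambda,2\lambda]$. Add it if $i$ is in the second child, subtract it if $i$ is in the fourth, and otherwise add zero.

For fixed $w$ and uniform $i$, the partial sums form a martingale. By Azuma's inequality,
$$\Pr[\pm S(w,i)\ge\theta H/16]\le e^{-8\theta}\quad\text{for each sign}.\tag{6}$$

Now let $\|w\|\le A$. Each child $c$ of $v$ satisfies $|\mathrm{mid}_c-\mathrm{mid}_v|\le\mathrm{rad}_v-\mathrm{rad}_c$. So $|\Delta_v|\le\sum_c(\mathrm{rad}_v-\mathrm{rad}_c)$. Telescoping along the random path gives $\mathbb E\sum_v|\Delta_v|\le4A$. Each of the following therefore fails with probability at most $1/20$.

- At most $H/16$ ancestors have $|\Delta_v|>\lambda$, by Markov's inequality.
- At least $3H/16$ steps enter the second child, by Hoeffding's inequality.
- $S(w,i)\ge-\theta H/16$, by (6).

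Adding $\theta\mathbf 1_{\ge i}$ to $w$ raises $\Delta_v$ by $\theta$ when $i$ is in the second child. It leaves $\Delta_v$ unchanged when $i$ is in the fourth. So with probability at least $17/20$, the score rises by at least $\theta H/8$ and
$$S(w+\theta\mathbf 1_{\ge i},i)\ge\theta H/16.\tag{7}$$

Draw $y$ uniformly from $\{0,\dots,T/2-1\}^T$ and an independent uniform $i$. Obtain $y'$ by adding $\theta$ to $y_i$. The total variation distance between $(y',i)$ and $(y,i)$ is $2\theta/T\le1/20$. Let $\hat s$ be the output of the mechanism, and consider the event
$$S(\hat s-s(y),i)\ge\theta H/16.$$

On input $y$, its probability is at most $e^{-8\theta}$ by (6). On input $y'$, we have $\hat s-s(y)=(\hat s-s(y'))+\theta\mathbf 1_{\ge i}$. By (7), the probability is then at least $\frac34\cdot\frac{17}{20}-\frac1{20}>\frac12$.

Apply the privacy hypothesis for each fixed $(y,i)$ and average. Since $L\ge6\theta$, this gives
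$$\tfrac12<e^{2\theta}\big(e^{-8\theta}+2^{-L}\big)\le e^{-6}+e^2/64<\tfrac12,$$
a contradiction. ∎
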